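# A short proof of the functional law of the iterated logarithm for Sinai's walk

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheliotis and Virág determined the shapes that Sinai's walk traces infinitely often in exponential time. We give a short proof of their theorem. The upper bound comes from one additive functional of the environment, and the lower bound from independent blocks between passage times. A moment of order greater than two replaces their exponential moment assumption.

## 1. Introduction

Let $(p_k)_{k\in\mathbb Z}$ be i.i.d. with values in $(0,1)$. Given this environment, let $S$ be the Markov chain that starts at $0$ and moves from $k$ to $k+1$ with probability $p_k$, and to $k-1$ otherwise. Put $\xi_k=\log\frac{1-p_k}{p_k}$ and assume that

$$\mathbf E\xi_0=0,\qquad \mathbf E\xi_0^2=\sigma^2>0,\qquad \mathbf E|\xi_0|^q<\infty\ \text{ for some }q>2. \tag{1}$$

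This is *Sinai's walk*. At time $e^t$ (times are always rounded down) its distance from the origin is of order $t^2$ [Sinai (1982)]. Which shapes recur when its path is drawn on these scales, with an iterated logarithm correction? Cheliotis and Virág (2013) gave the answer in terms of measures.

For measurable $\varphi:[0,\infty)\to\mathbb R$, let $m(\varphi)$ be the image of Lebesgue measure under $t\mapsto(t,\varphi(t))$. Locally finite measures on $[0,\infty)\times\mathbb R$ carry the topology of local weak convergence, tested on continuous functions of compact support. This topology has a countable base.

Let $\mathcal M$ consist of the measures whose first marginal is Lebesgue measure and whose support lies in the union of the closed graphs of $f^+$ and $-f^-$, for some nondecreasing $f^\pm\ge0$. For $\mu\in\mathcal M$, the smallest left-continuous choice of these functions is

$$f^\pm_\mu(t)=\min\bigl\{y\ge0:\ \mu\bigl([0,t)\times\pm(y,\infty)\bigr)=0\bigr\}.$$

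Let $s^\pm_\mu\in[0,\infty]$ be the supremum of the support of $\mu(\,\cdot\times\pm[0,\infty))$, with $\sup\emptyset=0$. At least one of the two is infinite. Put $s_\mu=s_\mu^+\wedge s_\mu^-$ and

$$I(\mu)=\sum_\pm\int_{[0,\infty)}c_{s_\mu}(t)\,df^\pm_\mu(t),\qquad c_s(t)=\begin{cases}\pi^2/(2t^2),&t<s,\\ \pi^2/(8t^2),&t\ge s.\end{cases}\tag{2}$$

Here $df([t,t'))=f(t')-f(t)$, $c_s(0)=\infty$ and $c_s(\infty)=0$. This is the rate function of Cheliotis and Virág, with two conventions made explicit: the axis belongs to both half-planes, and a jump exactly at $s_\mu$ gets the smaller weight.

**Theorem 1.** *Under (1), the following holds almost surely. As $a\to\infty$, the set of limit points of*

$$m\left(t\mapsto\frac{\sigma^2S(e^{at})}{a^2\log\log a}\right)$$

*is $\mathcal K=\{\mu\in\mathcal M: I(\mu)\le1\}$. Moreover, every sequence $a_n\to\infty$ has a subsequence along which these measures converge.*

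This is Theorem 1 of Cheliotis and Virág (2013), where $\sigma$ is normalized to $1$ and $\xi_0$ has an exponential moment. It is a functional counterpart of the law of the iterated logarithm of Hu and Shi (1998).

The original proof, the only one we know of, has three stages. A large deviation principle for a Brownian environment is proved by approximating measures and their rates with step functions. A correlation estimate and a zero–one law then produce the limit points. Finally, the walk is embedded in a diffusion, to which the localization theorem of Hu (2000) applies.

Two observations shorten the argument. First, $I$ becomes an ordinary integral when written in terms of the inverses of $f^\pm_\mu$. Fatou's lemma bounds it by an additive functional of the environment, and one martingale controls that functional. Second, the environment splits into independent blocks at the passage times of its reflection from the running minimum. The lengths of the blocks decide how far the walk goes, while arbitrarily small changes of the minimum decide on which side it stays. The two can therefore be prescribed separately.

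Several ideas are taken from Cheliotis and Virág: working in a Brownian environment, explaining the two constants by the fact that a later change of side bounds the running minimum, steering the walk with shallow new minima, and integrating the localization error against $dt/t$. Our martingale is a variant of those of Kennedy (1976). We prove the localization we need by the classical reversibility argument; see Golosov (1984) and Zeitouni (2004, Section 2.5), and for finer results Andreoletti (2005) and Bovier and Faggionato (2008). Apart from textbook facts, the only result we quote is strong approximation for i.i.d. sums.

**Remark 2.** Our functional is a weighted integral of the inverse square of a running maximum. The unweighted integral describes the limit set in Wichura's functional form of Chung's law; see Chen, Kuelbs and Li (2000).

### Orientation

Section 2 defines the point of the environment that predicts the position of the walk. Sections 3 and 4 give the upper and lower bounds, and Section 5 deduces the theorem for this point. Section 6 passes to the walk. Two elementary Brownian estimates are left to Section 7.

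## 2. The two sides of the environment

A *path* is a continuous function $B:\mathbb R\to\mathbb R$ with $B(0)=0$ that is unbounded above on both half-lines. In probabilistic statements, $B$ is a standard two-sided Brownian motion. The *sides* of $B$ are $W^\pm(u)=B(\pm u)$, $u\ge0$. We drop the sign when discussing one side. Put

$$L(u)=-\min_{[0,u]}W,\qquad R=W+L,$$

and for $h\ge0$ define

$$\begin{aligned}T(h)&=\min\{u:R(u)=h\},& b(h)&=\max\{u\le T(h):R(u)=0\},\\ D(h)&=L(T(h)),& J(h)&=\max_{[0,T(h)]}W.\end{aligned}$$

All four functions are nondecreasing. The first ascent of height $h$ starts at $b(h)$, where $W=-D(h)$, and ends at $T(h)$. For Brownian motion, $R$ has the law of $|W|$ by Lévy's theorem.

Say that the side $+$ *leads at $h$* if $J^+(h)\le J^-(h)$, and that the side $-$ leads otherwise. Define

$$x_B(h)=\pm b^\pm(h)\quad\text{if the side $\pm$ leads at }h.$$

This is the classical description of the bottom of the well of depth $h$ around the origin [Kesten (1986), Zeitouni (2004, Section 2.5)]. We use it as a definition.

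**Lemma 3.** *Let $0<h'<h$.*

*(a) If a side leads at $h'$ but not at $h$, then $D(h')\le h$ on that side.*

*(b) If $D^\mp(h)<\min\{h-h',D^\pm(h')\}$, then the side $\pm$ leads at $h$.*

*(c) On each side, $J(h)-J(h')\le h-h'$.*

*Proof.* On $[T(h'),T(h)]$ we have $W=R-L\le h-D(h')$. Hence

$$h-D(h)\le J(h)\le\max\{J(h'),\,h-D(h')\}. \tag{3}$$

A side can lose the lead only if its $J$ increases. In that case $0\le J(h)\le h-D(h')$, which is (a). Under the hypothesis of (b), the bound $J(h')\le h'$ and (3) give $J^\pm(h)<h-D^\mp(h)\le J^\mp(h)$. For (c), use $h'-D(h')\le J(h')$ in (3). ∎

For nondecreasing $f^\pm\ge0$ and measurable $\theta:[0,\infty)\to[0,1]$, write

$$[f^+,f^-,\theta](dt,dy)=dt\,\bigl(\theta(t)\delta_{f^+(t)}+(1-\theta(t))\delta_{-f^-(t)}\bigr)(dy).$$

These measures belong to $\mathcal M$. Conversely, each $\mu\in\mathcal M$ equals $[f_\mu^+,f_\mu^-,\theta]$ for some $\theta$, since closing a monotone graph adds points above only countably many $t$. If $f_n^\pm\to f^\pm$ a.e. and $\theta_n\to\theta$ in the weak-star topology of $L^\infty$, then

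$$[f_n^+,f_n^-,\theta_n]\to[f^+,f^-,\theta], \tag{4}$$

because $\psi(t,\pm f_n^\pm(t))\to\psi(t,\pm f^\pm(t))$ in $L^1(dt)$ for every test function $\psi$.

## 3. An additive functional—the upper bound

In this section we bound the rate of a pattern by a functional of the paths that produce it. For an integer $K\ge1$, define on each side

$$\rho(u)=\frac1K\vee\max_{[0,u]}R,\qquad w_K(u)=\frac{\pi^2}{8}\,\frac{1+3\cdot\mathbf 1\{L(u)\le K\}}{\rho(u)^2}\,\mathbf 1\{u<T(K)\},$$

and set

$$A_K(B)=\sum_\pm\int_0^\infty w_K^\pm(u)\,du. \tag{5}$$

Both $w_K$ and $A_K$ are nondecreasing in $K$. The upper bound consists of a deterministic statement and a moment estimate.

**Proposition 4.** *Let $B_n$ be paths, $M_n>0$ and $\lambda<\infty$. Suppose that $\limsup_nA_K(B_n)/M_n\le\lambda$ for every $K$. Then a subsequence of $m(x_{B_n}/M_n)$ converges to some $\mu\in\mathcal M$ with $I(\mu)\le\lambda$.*

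**Proposition 5.** *For every $K$ and every $\gamma\in(0,1)$, we have $\mathbf E\,e^{\gamma A_K(B)}<\infty$.*

*Proof of Proposition 4.* A subscript $n$ marks the quantities attached to $B_n$. We have $m(x_{B_n}/M_n)=[b_n^+/M_n,\,b_n^-/M_n,\,\theta_n]$, where $\theta_n$ indicates that the side $+$ leads. Since $b(K)\le T(K)\le K^2A_K$, the monotone functions $b_n^\pm/M_n$ are uniformly bounded on compact sets. By Helly's theorem, weak-star compactness and (4), we may pass to a subsequence converging to some $\mu\in\mathcal M$.

Write $s=s_\mu$ and $\tau^\pm(y)=\inf\{t:f_\mu^\pm(t)>y\}$. Then $\tau^\pm(y)<t$ exactly when $y<f^\pm_\mu(t)$, so

$$I(\mu)=\sum_\pm\int_0^\infty c_s(\tau^\pm(y))\,dy. \tag{6}$$

We claim that for every $y>0$,

$$c_s(\tau^\pm(y))\le\lim_{K\to\infty}\liminf_{n\to\infty}w^\pm_{K,n}(M_ny). \tag{7}$$

The argument is the same for both signs, so take $+$. We may assume $\tau^+(y)<\infty$. Fix $t>\tau^+(y)$ and $K>t\vee t^{-1}$. The open set $(0,t)\times(y,\infty)$ has positive $\mu$-measure, so for all large $n$ there is $t_n\in(0,t)$ with $x_{B_n}(t_n)>M_ny$. Thus the side $+$ leads at $t_n$, and

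$$M_ny<b_n^+(t_n)\le T_n^+(t_n).$$

It follows that $\rho_n^+(M_ny)\le t$ and $w^+_{K,n}(M_ny)\ge\pi^2/(8t^2)$.

Suppose in addition that $t<s$. For $K$ large, the open set $(t,K)\times(-\infty,y)$ also has positive $\mu$-measure. So for all large $n$ there is $t_n'\in(t,K)$ with $x_{B_n}(t_n')<M_ny$. As $b_n^+$ is nondecreasing, the side $+$ does not lead at $t_n'$. Lemma 3(a) gives $L_n^+(M_ny)\le D_n^+(t_n)\le K$, and hence $w^+_{K,n}(M_ny)\ge\pi^2/(2t^2)$.

In either case the right side of (7) is at least $c_s(t)$. Letting $t\downarrow\tau^+(y)$ proves (7), since $c_s$ is right-continuous. Now (6), monotone convergence and Fatou's lemma give

$$I(\mu)\le\lim_K\liminf_n A_K(B_n)/M_n\le\lambda.\qquad∎$$

*Proof of Proposition 5.* The sides are independent, so consider one of them, with filtration $(\mathcal F_u)$. For $\delta,\omega>0$ with $\delta+\omega<\pi$, the process

$$\sin\Bigl(\delta+\frac{\omega R}{\rho}\Bigr)\,\rho^{\,\omega\cot(\delta+\omega)}\,\exp\Bigl(\frac{\omega^2}2\int_0^{\cdot}\frac{du}{\rho^2}-\omega\cot\delta\int_0^{\cdot}\frac{dL}{\rho}\Bigr)$$

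is a positive local martingale. Indeed, $L$ grows only when $R=0$ and $\rho$ grows only when $R=\rho$, so the $du$, $dL$ and $d\rho$ terms in Itô's formula all cancel. Up to time $T(K)$, the first two factors lie between positive constants. By optional stopping for positive supermartingales,

$$\mathbf E\Bigl[\exp\Bigl(\frac{\omega^2}2\int_{\zeta_1}^{\zeta_2}\frac{du}{\rho^2}-\omega\cot\delta\int_{\zeta_1}^{\zeta_2}\frac{dL}{\rho}\Bigr)\Bigm|\mathcal F_{\zeta_1}\Bigr]\le C(K,\delta,\omega) \tag{8}$$

for stopping times $\zeta_1\le\zeta_2\le T(K)$.

Let $\zeta=T(K)\wedge\inf\{u:L(u)>K\}$. Then

$$\int_0^\infty w_K\,du=\frac{\pi^2}2\int_0^\zeta\frac{du}{\rho^2}+\frac{\pi^2}8\int_\zeta^{T(K)}\frac{du}{\rho^2}.$$

On $[\zeta,T(K)]$, apply (8) with $\omega=\pi\sqrt\gamma/2$ and $\delta=\pi/2$, so that the $dL$ term vanishes. On $[0,\zeta]$, apply it with $\omega=\pi\sqrt\gamma$ and $\delta=(\pi-\omega)/2$, and use $\int_0^\zeta dL/\rho\le K^2$. Conditioning on $\mathcal F_\zeta$ combines the two bounds. ∎

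## 4. Independent blocks—the lower bound

We now construct paths that produce a given pattern, and estimate their probability.

**Proposition 6.** *Let $\mu\in\mathcal M$ with $I(\mu)<\infty$, and let $U$ be an open set containing $\mu$. There are an integer $N\ge2$, a constant $\alpha>0$, and sets of paths $H$ and $G_M$, $M\ge N^2$, with the following properties.*

*(i) $H$ is determined by the two sides up to $T^\pm(1/N)$, and $G_M$ by their increments between $T^\pm(1/N)$ and $T^\pm(N)$.*

*(ii) $\mathbf P(H)>0$ and $\mathbf P(G_M)\ge\alpha e^{-MI(\mu)}$.*

*(iii) $m(x_B/M)\in U$ for every $B\in H\cap G_M$.*

A *block* is the part of one side between $T(h')$ and $T(h)$, where $h'<h$. Since $R(T(h'))=h'$ is not random, the strong Markov property shows that the increments over a block are independent of the past. The next lemma, proved in Section 7, gives the cost of one block.

**Lemma 7.** *Fix $0<h'<h$, $\ell\ge0$ and $\eta>0$. There is $\alpha>0$ such that, for all $u\ge0$, the event*

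$$u\le b(h)-T(h')\le T(h)-T(h')\le u+1,\qquad \ell\le D(h)-D(h')\le\ell+\eta$$

*has probability at least $\alpha e^{-\pi^2u/(2h^2)}$. If the last inequality is omitted, the probability is at least $\alpha e^{-\pi^2u/(8h^2)}$.*

The remainder of the section proves Proposition 6. Write $\mu=[f^+,f^-,\theta]$ with $f^\pm=f^\pm_\mu$, and let $s=s_\mu$. We treat the case $s_\mu^+=\infty$; in the other case, exchange the signs. Thus $\theta=1$ a.e. on $[s,\infty)$, and $df^-$ is carried by $[0,s)$. Also $f^\pm(0+)=0$, because $I(\mu)<\infty$.

### The events

We first choose when each side is to lead. Cut $[0,s)$ into short intervals, and split each such interval $Q$ into two, of lengths $\int_Q\theta$ and $\int_Q(1-\theta)$. Let $\chi$ be a tent with slopes $\pm1$ over each part, positive over the first and negative over the second. For $t\ge s$, put $\chi(t)=t-s$. As the mesh tends to zero, $\mathbf 1\{\chi>0\}\to\theta$ in the weak-star topology. By (4) we can therefore fix $\chi$ so that

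$$\nu:=[f^+,f^-,\mathbf 1\{\chi>0\}]\in U.$$

The functions $g^\pm(t)=t\pm\chi(t)$ are continuous and nondecreasing, and vanish at $0$. We shall make $b^\pm$ close to $Mf^\pm$, and $D^\pm$ close to $N^{-2}g^\pm$.

Let $h_i=i/N$ and write $\Delta_iF=F(h_i)-F(h_{i-1})$. Let $H$ be the event that $T(h_1)\le1$ and $D(h_1)\le N^{-4}$ on both sides. Let $G_M$ be the event that, on both sides and for $2\le i\le N^2$,

$$\begin{gathered}M\Delta_if\le b(h_i)-T(h_{i-1})\le\Delta_iT\le M\Delta_if+1,\\ N^{-2}\Delta_ig\le\Delta_iD\le N^{-2}\Delta_ig+N^{-4},\end{gathered}\tag{9}$$

except that the last inequality is omitted on the side $+$ when $h_i\ge s$. Property (i) holds by construction.

### Their probability

We have $\mathbf P(H)>0$, since each side can stay close to a rising line for unit time. By Lemma 7, the conditions (9) on block $i$ have probability at least a constant times $\exp(-Mc_s(h_i)\Delta_if^+)$ on the side $+$, and at least a constant times $\exp(-M\pi^2\Delta_if^-/(2h_i^2))$ on the side $-$. The constants do not depend on $M$. Since $c_s$ is nonincreasing and $df^-$ is carried by $[0,s)$, each of these exponentials is at least

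$$\exp\Bigl(-M\int_{[h_{i-1},h_i)}c_s\,df^\pm\Bigr).$$

Multiplying over the independent blocks gives (ii), for every $N$.

### The pattern they produce

Let $N\to\infty$, and for each $N$ take any $M\ge N^2$ and any $B\in H\cap G_M$. Summing (9) gives, for $2\le i\le N^2$,

$$0\le\frac{b(h_i)}M-f(h_i)+f(h_1)\le\frac{h_i}N,\qquad 0\le N^2D(h_i)-g(h_i)+g(h_1)\le\frac{h_i}N,$$

where the last inequality is again omitted on the side $+$ when $h_i\ge s$. Fix $t>0$ at which $f^\pm$ are continuous and $\chi(t)\ne0$. By monotonicity,

$$\frac{b^\pm(t)}M\to f^\pm(t),\qquad \liminf N^2D^\pm(t-1/N)\ge g^\pm(t),\qquad \limsup N^2D^\pm(t)\le g^\pm(t),$$

where on the side $+$ the last relation is asserted only for $t<s$.

If $\chi(t)>0$, then $g^-(t)<g^+(t)$. So for large $N$,

$$D^-(t)<\min\{1/N,\ D^+(t-1/N)\},$$

and the side $+$ leads at $t$ by Lemma 3(b). If $\chi(t)<0$, then $t<s$, and the same argument shows that the side $-$ leads.

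Thus $x_B/M$ converges a.e. to $f^+$ on $\{\chi>0\}$ and to $-f^-$ on $\{\chi<0\}$. Hence $m(x_B/M)\to\nu\in U$. Since $M$ and $B$ were arbitrary, (iii) holds for all large $N$. ∎

## 5. The patterns of the environment

Let $B_a(y)=B(a^2y)/a$, which is again a two-sided Brownian motion. For $a>e$, put

$$Z_a(t)=\frac{x_{B_a}(t)}{\log\log a}=\frac{x_B(at)}{a^2\log\log a}.$$

**Proposition 8.** *Almost surely, every sequence $a_n\to\infty$ has a subsequence along which $m(Z_{a_n})$ converges to a point of $\mathcal K$, and every point of $\mathcal K$ arises in this way.*

*Proof.* By a change of variables, $A_K(B_a)$ is the integral (5) for $B$, with the cutoffs $1/K$ and $K$ replaced by $a/K$ and $aK$. Widening the cutoffs increases the integral, so

$$A_K(B_a)\le A_{2K}(B_{2^n})\qquad\text{for }2^n\le a\le2^{n+1}.$$

For $\gamma\in(0,1)$, Proposition 5 gives $\mathbf P(A_{2K}(B_{2^n})>\gamma^{-2}\log n)=O(n^{-1/\gamma})$, which is summable. So almost surely

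$$\limsup_{a\to\infty}\frac{A_K(B_a)}{\log\log a}\le1\qquad\text{for every }K,$$

and Proposition 4 gives the first assertion.

For the second, since the topology has a countable base, it suffices to fix an open set $U$ meeting $\mathcal K$ and to show that almost surely $m(Z_a)\in U$ for arbitrarily large $a$. Apply Proposition 6 to some $\mu\in U\cap\mathcal K$. Put $a_n=N^{2n}$ and, for large $n$,

$$E_n=\{B_{a_n}\in H\cap G_{\log\log a_n}\}.$$

On $E_n$ we have $m(Z_{a_n})\in U$. Let $\mathcal G_n$ be generated by the two sides of $B$ up to $T^\pm(a_n/N)$. Since $Na_n=a_{n+1}/N$, properties (i) and (ii) give $E_n\in\mathcal G_{n+1}$ and

$$\mathbf P(E_n\mid\mathcal G_n)\ge\frac{\alpha}{2n\log N}\,\mathbf 1\{B_{a_n}\in H\}.$$

The map $B\mapsto B_{N^2}$ is ergodic, being a time shift of the two independent stationary Ornstein–Uhlenbeck processes $e^{-t}W^\pm(e^{2t})$. So almost surely the set of $n$ with $B_{a_n}\in H$ has density $\mathbf P(H)>0$, and therefore $\sum_n\mathbf P(E_n\mid\mathcal G_n)=\infty$. By Lévy's conditional Borel–Cantelli lemma, $E_n$ occurs infinitely often. ∎

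**Remark 9.** The large deviation bounds for $m(x_B/M)$ were not used, but they also follow. The lower bound is immediate from Proposition 6. For the upper bound, let $F\subset\mathcal M$ be closed and $0\le\lambda<\inf_FI$. There is a $K$ such that $m(x_B/M)\in F$ implies $A_K(B)>\lambda M$, since one counterexample for each $K$ would contradict Proposition 4. Proposition 5 then gives $\limsup_M M^{-1}\log\mathbf P(m(x_B/M)\in F)\le-\lambda$.

## 6. The patterns of the walk

It remains to show that the walk at time $e^t$ is close to $x_B(t)$ for most $t$. We use the following strong approximation.

**Theorem 10** [Komlós, Major and Tusnády (1976), Major (1976)]. *An i.i.d. sequence satisfying (1) can be constructed together with a standard Brownian motion $W$ so that $\xi_1+\dots+\xi_n-W(\sigma^2n)=o(n^{1/q})$ almost surely.*

We take $\sigma=1$ to lighten the notation. In general one regards $\sigma^2S$ as a walk on $\sigma^2\mathbb Z$, and only the lattice spacing changes.

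Define the potential by $V(0)=0$ and $V(k)-V(k-1)=\xi_k$. Applying Theorem 10 on each half-line gives a two-sided Brownian motion $B$ with $V(k)-B(k)=o(|k|^{1/q})$. Given the environment, we run the walk independently of $B$, and write $P_k$ for its conditional law when started at $k$.

Fix $\beta\in(0,1)$ with $(2+\beta)/q<1-\beta$, and for $t\ge2$ put $r=t^{1-\beta}$. Almost surely, the oscillations of $B$ on unit subintervals of $[-n,n]$ are $O(\log n)$. Hence, almost surely as $t\to\infty$,

$$V(k)=B(y)+o(r)\qquad\text{uniformly for }|y|\le t^{2+\beta},\ |k-y|\le3. \tag{10}$$

Call $t$ *good* if $|J^+(t)-J^-(t)|>3r$ and, on both sides:

- (G1) $T(t+r)\le t^{2+\beta}$;
- (G2) $b(t-r)=b(t+r)$;
- (G3) $W(u)\ge -D(t+r)+r$ for all $u\in[0,T(t+r)]$ with $|u-b(t+r)|>t^2$.

**Lemma 11.** *The probability that $t$ is not good is $O(t^{-\beta})$.*

This is proved in Section 7.

**Lemma 12.** *Almost surely, for all sufficiently large good $t$,*

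$$P_0\bigl(|S(e^t)-x_B(t)|>2t^2\bigr)\le e^{-r/2}.$$

*Proof.* Suppose the side $+$ leads at $t$; the other case is its mirror image. Let $b=x_B(t)$ and $v_+=T^+(t+r)$, and let $v_-$ maximize $B$ on $[-T^-(t-r),0]$. Since $J^-(t)>J^+(t)+3r$, Lemma 3(c) gives $J^-(t-r)\ge J^+(t+r)+r$. Together with (G2), this yields

$$B(v_-)\ge\max_{[0,v_+]}B+r,\qquad B(v_+)=B(b)+t+r. \tag{11}$$

Since $b\le T^+(t-r)$ and $|v_-|\le T^-(t-r)$,

$$B(y')-B(y)\le t-r\qquad\text{if }0\le y\le y'\le b\ \text{ or }\ v_-\le y'\le y\le0. \tag{12}$$

Finally,

$$B(y)\ge B(b)+r\qquad\text{if }y\in[v_-,v_+]\text{ and }|y-b|>t^2. \tag{13}$$

For $y\ge0$ this is (G3). For $y\le0$ it follows from (11) and from (12) with $y'=v_-$.

Round $v_-$, $b$ and $v_+$ toward zero to integers. By (10) and (G1), this changes the values of $B$ by $o(r)$, and $v_-<0\le b<v_+$ for large $t$. All sums below have $e^{o(r)}$ terms.

The walk is the network walk in which the edge $\{k,k+1\}$ has resistance $e^{V(k)}$. Its reversible measure is $\kappa(k)=e^{-V(k-1)}+e^{-V(k)}$. Let $\mathcal R(j,k)$ be the sum of the resistances between $j$ and $k$. By the gambler's ruin formula, (10) and (11),

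$$P_0(S\text{ hits }v_-\text{ before }b)=\frac{\mathcal R(0,b)}{\mathcal R(v_-,b)}\le e^{-r+o(r)}.$$

The expected number of visits to $k$ before hitting $j$ is at most $\kappa(k)\mathcal R(k,j)$ [Lyons and Peres (2016), Chapter 2]. By (10) and (12), the expected time to hit $\{v_-,b\}$ is therefore at most

$$\sum_{0\le k<b}\kappa(k)\mathcal R(k,b)+\sum_{v_-<k<0}\kappa(k)\mathcal R(k,v_-)\le e^{t-r+o(r)}.$$

With Markov's inequality, these two bounds show that the walk hits $b$ by time $e^t$, except with probability at most $e^{-r+o(r)}$.

Reversibility gives $P_b(S(j)=k)\le\kappa(k)/\kappa(b)$ for all $j$ and $k$. To leave $(v_-,v_+)$, the walk must visit an endpoint. So for every $j\le e^t$, by (10), (11) and (13),

$$P_b\bigl(|S(j)-b|>t^2+1\bigr)\le e^t\,\frac{\kappa(v_-)+\kappa(v_+)}{\kappa(b)}+\sum_{\substack{v_-<k<v_+\\|k-b|>t^2+1}}\frac{\kappa(k)}{\kappa(b)}\le e^{-r+o(r)}.$$

The strong Markov property at the hitting time of $b$ completes the proof. ∎

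*Proof of Theorem 1.* Let $\mathcal E=\{t\ge2:|S(e^t)-x_B(t)|>2t^2\}$. By Lemma 11 and Fubini's theorem, the set of $t\ge 2$ that are not good almost surely has finite $dt/t$ measure. By Lemma 12, the integral $\int_{\mathcal E}dt/t$ then has finite $P_0$-expectation, so it is almost surely finite. Dominated convergence gives

$$\frac{\operatorname{Leb}(\mathcal E\cap[0,a])}a=\int_{\mathcal E}\frac ta\,\mathbf 1\{t\le a\}\,\frac{dt}t\to0.$$

Consequently, almost surely,

$$\frac{S(e^{at})}{a^2\log\log a}-Z_a(t)\to0$$

in Lebesgue measure on every bounded interval of $t$. Test functions are uniformly continuous with compact support, so their integrals against the two corresponding measures differ by $o(1)$. The theorem now follows from Proposition 8. ∎

## 7. Two Brownian estimates

*Proof of Lemma 7.* Brownian motion killed on leaving $(0,l)$ has transition density, at time $u>0$,

$$\frac2l\sum_{j\ge1}e^{-j^2\pi^2u/(2l^2)}\sin\frac{j\pi x}l\,\sin\frac{j\pi y}l. \tag{14}$$

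After $T(h')$, the process $R$ is a reflected Brownian motion started at $h'$. Put $h''=(h+h')/2$. First require that it stay in $(0,h)$ for time $u$ and end in $[0,h'']$. The probability of this event, multiplied by $e^{\pi^2u/(2h^2)}$, is positive and continuous in $u\ge0$. By (14) it has a positive limit as $u\to\infty$, so it is bounded below. During this stage $L$ does not change.

Let $z\in[0,h'']$ be the value of $R$ at the end of this stage. Consider the broken line that descends by $z+\ell+\eta/2$ in time $1/2$ and then ascends by $2h$ in time $1/2$. Require that, for the next unit of time, the increment of $W$ stay within $\varepsilon$ of this line, where $\varepsilon=\min\{\eta,h-h''\}/3$. The slopes are bounded uniformly in $z$, so by the Cameron–Martin formula this has probability bounded below.

During the descent, $R$ stays below $h$ and visits $0$, and $L$ gains at least $\ell$. During the ascent, $R$ reaches $h$. The total gain of $L$ is at most $\ell+\eta$. This proves the first bound.

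For the second, allow $R$ to stay in $[0,h)$ during the first stage, so that $L$ may increase there. This amounts to confining a Brownian motion to $(-h,h)$, and (14) applies with $l=2h$. ∎

*Proof of Lemma 11.* When $W$ first hits a level $y\in(0,t)$, the running maximum of $R$ equals $y+L$. So, up to a null set, $J(t)\ge y$ exactly when $W$ hits $y$ before $y-t$. Thus $J^+(t)$ and $J^-(t)$ are independent and uniform on $[0,t]$, and

$$\mathbf P(|J^+(t)-J^-(t)|\le3r)\le6r/t.$$

Now fix a side, and write $h=t+r$ and $T=T(h)$. Since $\mathbf ET=h^2$, condition (G1) fails with probability $O(t^{-\beta})$. Condition (G2) fails when $R$, started at $t-r$, hits $0$ before $h$. This has probability $2r/h$.

For (G3), call $u\in[0,T]$ *low* if $W(u)<-D(h)+r$. The point $b(h)$ is low. So if (G3) fails, there are low points $u_1\le z\le u_2$ for some $z\in\{t^2,2t^2,\dots\}$. Fix $z$ and let

$$\zeta=\inf\{u\ge z:W(u)\le-L(z)+r\}.$$

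If such $u_1$ and $u_2$ exist, then $L(z)\le D(h)<L(z)+r$ and $z\le\zeta\le u_2\le T$. In particular $-D(h)>W(\zeta)-2r$. On $[\zeta,T]$ we have $W\ge-D(h)$, and $W(T)=h-D(h)$. So after $\zeta$ the Brownian motion gains $h-2r$ before it loses $2r$. This event has probability $2r/h$ and is independent of $\{T\ge z\}$. Summing over $z$, condition (G3) fails with probability at most

$$\frac{2r}h\sum_{j\ge1}\mathbf P(T\ge jt^2)\le\frac{2r}h\cdot\frac{h^2}{t^2}=O(t^{-\beta}).\qquad∎$$

## References

Andreoletti, P. (2005). Alternative proof for the localization of Sinai's walk. *J. Stat. Phys.* **118** 883–933.

Bovier, A. and Faggionato, A. (2008). Spectral analysis of Sinai's walk for small eigenvalues. *Ann. Probab.* **36** 198–254.

Cheliotis, D. and Virág, B. (2013). Patterns in Sinai's walk. *Ann. Probab.* **41** 1900–1937. arXiv:1102.1716.

Chen, X., Kuelbs, J. and Li, W. (2000). A functional LIL for symmetric stable processes. *Ann. Probab.* **28** 258–276.

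Golosov, A. O. (1984). Localization of random walks in one-dimensional random environments. *Comm. Math. Phys.* **92** 491–506.

Hu, Y. (2000). Tightness of localization and return time in random environment. *Stochastic Process. Appl.* **86** 81–101.

Hu, Y. and Shi, Z. (1998). The limits of Sinai's simple random walk in random environment. *Ann. Probab.* **26** 1477–1521.

Kennedy, D. P. (1976). Some martingales related to cumulative sum tests and single-server queues. *Stochastic Process. Appl.* **4** 261–269.

Kesten, H. (1986). The limit distribution of Sinai's random walk in random environment. *Physica A* **138** 299–309.

Komlós, J., Major, P. and Tusnády, G. (1976). An approximation of partial sums of independent RV's, and the sample DF. II. *Z. Wahrsch. Verw. Gebiete* **34** 33–58.

Lyons, R. and Peres, Y. (2016). *Probability on Trees and Networks.* Cambridge Univ. Press.

Major, P. (1976). The approximation of partial sums of independent RV's. *Z. Wahrsch. Verw. Gebiete* **35** 213–220.

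Sinai, Ya. G. (1982). The limiting behavior of a one-dimensional random walk in a random medium. *Theory Probab. Appl.* **27** 256–268.

Zeitouni, O. (2004). Random walks in random environment. In *Lectures on Probability Theory and Statistics. Lecture Notes in Math.* **1837** 189–312. Springer.
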